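# A one-martingale proof of the Nagaev bounds for covariance and spectral density estimates of functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qiao, Wu and Dette proved Nagaev-type inequalities for sample autocovariances and lag-window spectral density estimates of high-dimensional functional time series. We give a short, self-contained proof of both of their main theorems. It uses one Doob martingale, run backwards in time, in place of their multiscale blocking argument. The same proof gives stronger bounds.

## 1. Results

### Setting

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d., and let $X_t=(X_{t1},\dots,X_{tp})=G(\dots,\varepsilon_{t-1},\varepsilon_t)$ be centred, with entries in $L^2[0,1]$. We write $|\cdot|$ for Hilbert norms, so that $|x\otimes y|=|x||y|$ in $L^2([0,1]^2)$. For a finite array $Y$, let $|Y|_\infty$ be the largest norm of an entry, and let $\|Y\|_r=(E|Y|_\infty^r)^{1/r}$. The constants $c,C>0$ are absolute, and $C_q$ depends only on $q$.

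If $Y$ is a function of the innovations, $Y^{(i)}$ is the same function with $\varepsilon_i$ replaced by an independent copy. Fix $q>4$ and $\alpha>0$, and put
$$
\omega_k=\|X_t-X_t^{(t-k)}\|_q,\qquad 
\mathcal M=\Big(\sup_{k\ge0}\,(k+1)^\alpha\sum_{l\ge k}\omega_l\Big)^2,\qquad 
\gamma=\frac14-\frac1q .
$$
Note that $\omega_k=0$ for $k<0$. Let $\Phi$ be the largest value of $\mathcal M$ among the $p$ single-coordinate processes $(X_{tj})_t$.

For integers $|h|<n/2$ and $1\le m_0<n/3$, and a kernel with $|K|\le1$, the estimators are
$$
\widehat\Sigma^{(h)}_{jj'}=\frac1{n-|h|}\sum_{t:\ 1\le t,\,t+h\le n}X_{tj}\otimes X_{t+h,j'},\qquad
\widehat f_\theta=\frac1{2\pi}\sum_{|h|\le m_0}K(h/m_0)e^{-\mathrm ih\theta}\,\widehat\Sigma^{(h)} .
$$
Their deviations are
$$
T_1=|\widehat\Sigma^{(h)}-E\widehat\Sigma^{(h)}|_\infty,\qquad T_2=\sup_\theta|\widehat f_\theta-E\widehat f_\theta|_\infty .
$$
Here $E\widehat\Sigma^{(h)}$ is the true autocovariance. Finally, put $\ell=\max(1,\log p)$, $\chi=\mathbf 1\{\alpha\le 1/2-2/q\}$, and
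$$
D=n^{1-q/2}(1+|h|)^{q/4-1}+\chi\, n^{-q/4-\alpha q/2},\qquad
F=n^{1-q/2}m_0^{q/2}+\chi\, n^{-q/4-\alpha q/2}m_0^{q/4+1}.
$$

**Theorem A** (Li, Qiao, Wu and Dette [1, Theorems 3.1 and 3.4]). *If $\mathcal M<\infty$, then for all $x>0$,*
$$
\begin{aligned}
P(T_1>\mathcal Mx)&\le C_q\,x^{-q/2}\ell^{q}D+Cp^2e^{-cnx^2}, &&\text{(A1)}\\
P(T_1>\Phi x)&\le C_q\,x^{-q/2}p^2D+Cp^2e^{-cnx^2}, &&\text{(A2)}\\
P(T_2>\mathcal Mx)&\le C_q\,x^{-q/2}\ell^{5q/4}F+Cm_0p^2e^{-cnx^2/m_0}, &&\text{(A3)}\\
P(T_2>\Phi x)&\le C_q\,x^{-q/2}p^2F+Cm_0p^2e^{-cnx^2/m_0}. &&\text{(A4)}
\end{aligned}
$$

In [1] the constants may also depend on $\alpha$. We follow the proofs in [1] in reading $\log p$ as $\ell$, which matters only for $p=1$, and in reading the bound on $K$ as a bound on $|K|$.

### Previous work

Theorem A extends to function-valued data the inequalities of Zhang and Wu [2], which follow the quadratic-form bound of Xiao and Wu [3]. A maximal version for scalar series is in [4], and a bound for another spectral estimator of vector series is in [5].

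The only proof of Theorem A that I know is that of [1], through its Lemmas B.1–B.8. It first derives a Fuk–Nagaev inequality for maxima of independent Hilbert-valued sums. This uses the Einmahl–Li inequality, duality, symmetrization, McDiarmid's inequality and two maximal inequalities. It then cuts the quadratic form into blocks and approximates these at every dyadic scale. Each error is bounded by Pinelis's Rosenthal inequality, and the scales are combined by a weighted union bound. Four variants of this argument give (A1)–(A4).

### What is new

We obtain all four inequalities from one estimate. Let $I$ be a set of $m$ consecutive integers. For $\nu=1,\dots,N$, choose coordinates $j_\nu,j'_\nu$ and complex weights $|a_\nu(h)|\le1$ that vanish for $h\notin I$. Define
$$
Q_\nu=\sum_{s,t=1}^n a_\nu(t-s)\,X_{s,j_\nu}\otimes X_{t,j'_\nu},\qquad Q=(Q_\nu)_{\nu\le N},\qquad L=1+\log N .
$$

**Theorem B.** *Let $\Omega=\sum_{k\ge0}\omega_k\in(0,\infty)$ and $\rho=\sum_{k\ge0}\omega_k\min\{1,(m+k)/n\}^\gamma$. For all $y>0$,*
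$$
P\big(|Q-EQ|_\infty>\sqrt{nm}\;y\big)\le eN\,e^{-cy^2/\Omega^4}+C_q\,(L\rho)^q\,y^{-q/2}.
$$

The idea is to reveal the innovations from the future to the past. Given the future of $\varepsilon_{t-k}$, its expected effect on $X_t$ is a function of only $k$ innovations. The conditional variance of the Doob martingale of $Q$ is therefore controlled by averages of *nonnegative, finitely dependent* variables. We only need to show that these averages rarely exceed a constant multiple of their means. No block approximation of $Q$ is needed, and no Fuk–Nagaev or Rosenthal inequality is quoted.

The proof also strengthens Theorem A.

**Corollary C.** *Suppose $\mathcal M<\infty$, $0<\beta\le\gamma$ and $\beta<\alpha$. Put $C'=C_q(\alpha/(\alpha-\beta))^q$ and $\Gamma_m=(m/n)^{q/2-1}+(m/n)^{q/4}n^{-\beta q}$. For all $x>0$,*
$$
\begin{aligned}
P(T_1>\mathcal Mx)&\le C'x^{-q/2}\ell^q\,\Gamma_1+Cp^2e^{-cnx^2},\\
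P(T_2>\mathcal Mx)&\le C'x^{-q/2}(\ell+\log m_0)^q\,\Gamma_{m_0}+Cm_0p^2e^{-cnx^2/m_0}.
\end{aligned}
$$

There are three gains over Theorem A:

- The factor $(1+|h|)^{q/4-1}$ disappears.
- The spectral bound has $(\ell+\log m_0)^q$ in place of $m_0\ell^{5q/4}$.
- The extra term due to strong dependence is absent for $\alpha>1/4-1/q$, which is half the threshold in [1].

Our proof also covers the endpoint $\alpha=1/2-2/q$, where the argument printed in [1] loses a logarithmic factor. The proof of its Lemma B.5 bounds $\sum_l\lambda_l^{-q/2}\tau_l^{q/4-\alpha q/2-1}$ by a constant at that value. But every term is then at least $1$, and the number of terms is unbounded.

## 2. Three elementary lemmas

The methods in this section are classical, and we give full proofs. Complex Hilbert spaces are regarded as real ones, and $L=1+\log N$ throughout.

The first lemma is the usual two-smoothness bound (see [6]; a version is Lemma B.1 of [1]).

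**Lemma 1.** *Let $r\ge4$, and let $\xi_1,\dots,\xi_m$ be martingale differences with values in $H^N$, where $H$ is a Hilbert space. Then*
$$
\Big\|\sum_i\xi_i\Big\|_r^2\le e^2(r+\log N)\sum_i\|\xi_i\|_r^2 .
$$

*Proof.* Let $\kappa=r+\log N$ and $\psi(x)=(\sum_\nu|x_\nu|^\kappa)^{1/\kappa}$, so that $|x|_\infty\le\psi(x)\le e|x|_\infty$. We use twice that $(g^a)''\le ag^{a-1}g''$ for $g>0$ and $0<a\le1$.

Along a line with direction $\xi$, Hölder's inequality gives $(\psi^\kappa)''\le\kappa(\kappa-1)\psi^{\kappa-2}\psi(\xi)^2$. Hence $(\psi^r)''\le r(\kappa-1)\psi^{r-2}\psi(\xi)^2$.

Let $S$ be a partial sum, $\xi$ the next difference, and $g(u)=E\psi(S+u\xi)^r$. By Hölder's inequality again, $(g^{2/r})''\le2\kappa\|\psi(\xi)\|_r^2$. By Jensen's inequality, $g$ is minimal at $0$. So $g'(0)=0$, and $g>0$ except in the trivial case $S=0$. Taylor's formula gives
$$
\|\psi(S+\xi)\|_r^2\le\|\psi(S)\|_r^2+\kappa\|\psi(\xi)\|_r^2 .
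$$
Sum over the steps. ∎

The next two lemmas combine an exponential supermartingale, as in [6, 7], with Burkholder's good-$\lambda$ stopping argument [8]; see also [9]. Suppose that $g_{i\nu}\ge0$, $\nu\le N$, are adapted and have conditional mean at most $1$ given the past. The maximal inequality for nonnegative supermartingales gives, for every stopping time $\tau$ and real $A$,
$$
P\Big(\prod_{\tau<j\le i}g_{j\nu}\ge e^{A}\text{ for some }i>\tau\text{ and some }\nu\Big)\le Ne^{-A}P(\tau<\infty).\tag{1}
$$

**Lemma 2.** *Let $S_{i\nu}=d_{1\nu}+\dots+d_{i\nu}$, $\nu\le N$, be square-integrable Hilbert-valued martingales for a filtration $(\mathcal A_i)$. Put $\sigma_{i\nu}^2=E(|d_{i\nu}|^2\mid\mathcal A_{i-1})$ and*
$$
S^*=\sup_{i,\nu}|S_{i\nu}|,\qquad d^*=\sup_{i,\nu}|d_{i\nu}|,\qquad V=\max_\nu\Big(\sum_i\sigma_{i\nu}^2\Big)^{1/2}.
$$
*Let $r\ge2$ and $B=\sqrt L\,\|(V-1)_+\|_r+L\|d^*\|_r$. Then for all $y>0$,*
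$$
P(S^*>2y)\le eNe^{-y^2/24}+C_r(B/y)^r .
$$

*Proof.* Let $\phi(x)=(1+|x|^2)^{1/2}$. The increment $\delta=\phi(x+d)-\phi(x)$ satisfies $|\delta|\le|d|$. By concavity of the square root, $\delta\le\langle x,d\rangle/\phi(x)+|d|^2/2$. Therefore
$$
e^\delta\,\mathbf 1\{|d|\le1\}\le1+\delta+\delta^2\le1+\langle x,d\rangle/\phi(x)+\tfrac32|d|^2 .
$$
So for $\lambda>0$, (1) applies to
$$
g_{i\nu}=\exp\big\{\phi(\lambda S_{i\nu})-\phi(\lambda S_{i-1,\nu})-\tfrac32\lambda^2\sigma_{i\nu}^2\big\}\,\mathbf 1\{\lambda|d_{i\nu}|\le1\}.
$$
For numbers $x,v>0$, take $\lambda=x/(3v^2)$. Since $|\cdot|\le\phi\le1+|\cdot|$, we get
$$
P\big(|S_{i\nu}|>|S_{\tau\nu}|+x\text{ for some }i>\tau,\ \nu;\ \ V\le v;\ \ d^*\le3v^2/x\big)\le e^{L-x^2/(6v^2)}P(\tau<\infty).\tag{2}
$$
By Markov's inequality, $P(V>v)\le(2B/(\sqrt L\,v))^r$ for $v\ge2$, and $P(d^*>u)\le(B/(Lu))^r$ for $u>0$.

We may assume $y\ge\sqrt L$, since otherwise the claimed bound exceeds $1$. Put $W(x)=P(S^*>y+x)$. Taking $\tau=0$, $x=y$ and $v=2$ in (2) gives
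$$
W(0)\le e^{L-y^2/24}+2(By/L)^r.\tag{3}
$$

Next let $x_0^2=24(L+2r\log3)\le C_rL$, and let $x\ge x_0$. Take $v=2x/x_0\ge2$, and let $\tau$ be the first time at which some $|S_{i\nu}|$ exceeds $y+x$. Here $3v^2/x=12x/x_0^2\le x$, so on $\{d^*\le3v^2/x\}$ every $|S_{\tau\nu}|$ is at most $y+2x$. Thus (2) gives
$$
W(3x)\le3^{-2r}W(x)+C_r(B/x)^r\qquad(x\ge x_0).
$$
Let $J\ge0$ be the least integer with $3^{-J}y<3x_0$. Apply the last inequality at $x=y/3,\dots,y/3^J$ and sum a geometric series:
$$
W(y)\le3^{-2rJ}W(0)+C_r(B/y)^r .
$$
Now insert (3) and use $3^{-2rJ}\le\min\{1,\,C_r(L/y^2)^r\}$. ∎

Call a sequence $\zeta=(\zeta_t)_{t=1}^n$ **$b$-local** if there is a set $J$ of $b$ consecutive integers such that each $\zeta_t$ is a function of $(\varepsilon_i)_{i\in t+J}$. For $\zeta_t\in[0,\infty)^N$, write
$$
[\zeta]=\max_\nu\Big(\frac1n\sum_{t=1}^n\zeta_{t\nu}^4\Big)^{1/4}.
$$

**Lemma 3.** *Let $\zeta$ be $b$-local, with $\|\zeta_{t\nu}\|_4\le\sigma$ and $\|\zeta_t\|_q\le\eta$ for all $t,\nu$. Then $[\zeta]\le2\sigma+R$, where $R\ge0$ and*
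$$
\|R\|_q\le C_qL^{1/4}\eta\,\min(1,b/n)^\gamma .
$$

*Proof.* Let $r=q/4$, $U_{t\nu}=\zeta_{t\nu}^4$ and $b'=\min(b,n)$. Split $\{1,\dots,n\}$ into residue classes modulo $b'$. Each class has at most $2n/b'$ elements, and its vectors $U_t$ are independent.

Fix a class, and let $U^*$ be its largest $U_{t\nu}$. Let $M\ge0$ be the largest partial sum of the terms $U_{t\nu}-2EU_{t\nu}$ along the class, over all $\nu$, with the empty sum included. Since $e^u\le1+2u$ on $[0,1]$, (1) applies to the factors
$$
\exp\{\lambda(U_{t\nu}-2EU_{t\nu})\}\,\mathbf 1\{\lambda U_{t\nu}\le1\}.
$$
Take $A=L+r\log3$ and $\lambda=A/x$, and let $\tau$ be the first time at which a partial sum exceeds $x$. If $U^*\le x/A$, all partial sums at time $\tau$ are at most $2x$. Hence
$$
P(M>3x)\le e^{-1}3^{-r}P(M>x)+P(U^*>x/A).
$$
Integrating against $rx^{r-1}dx$ gives $3^{-r}(1-e^{-1})\|M\|_r^r\le A^r\|U^*\|_r^r$. Therefore $\|M\|_r\le C_qL(2n/b')^{1/r}\eta^4$.

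Let $nR^4$ be the sum of the variables $M$ over the $b'$ classes. Then $[\zeta]^4\le2\sigma^4+R^4$ and $\|R^4\|_r\le C_qL(b'/n)^{1-4/q}\eta^4$. Take fourth roots. ∎

## 3. Proof of Theorem B

By scaling, assume $\Omega=1$. Then $\rho\ge n^{-\gamma}$.

**Step 1: the martingale.** Let $E_i=E(\,\cdot\mid\varepsilon_i,\varepsilon_{i+1},\dots)$ and $P_i=E_i-E_{i+1}$. For an integrable function $Y$ of the innovations, independence gives the coupling identities (compare [10])
$$
P_iY=E_i(Y-Y^{(i)}),\qquad E_{i+1}Y^{(i)}=E_{i+1}Y.\tag{4}
$$
The variables $d_{i\nu}=(nm)^{-1/2}P_iQ_\nu$, taken in the order $i=n,n-1,\dots$, are martingale differences. By martingale convergence, their sum is $(nm)^{-1/2}(Q_\nu-EQ_\nu)$. We shall bound $d^*$ and $V$ for this martingale.

Likewise $X_s=\sum_{l\ge0}P_{s-l}X_s$, a decomposition used in [11]. The term $P_{s-l}X_s$ is a function of $\varepsilon_{s-l},\dots,\varepsilon_s$, and $\|P_{s-l}X_s\|_q\le\omega_l$ by (4). For fixed $l$, these terms are martingale differences as $s$ decreases. Define
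$$
Z^{+l}_{t\nu}=\frac1{\sqrt m}\sum_{s=1}^na_\nu(s-t)P_{s-l}X_{s,j'_\nu},\qquad
Z^{-l}_{t\nu}=\frac1{\sqrt m}\sum_{s=1}^na_\nu(t-s)P_{s-l}X_{s,j_\nu},
$$
where the sign is a label. Each sum has at most $m$ nonzero terms, and each sequence $(Z_t^{\pm l})_t$ is $(m+l)$-local. Lemma 1, applied first to one entry and then to all $N$ entries, gives
$$
\|Z^{\pm l}_{t\nu}\|_4\le6\omega_l,\qquad\|Z^{\pm l}_t\|_q\le C_q\sqrt L\,\omega_l.\tag{5}
$$
Apply the identity $x\otimes y-x'\otimes y'=(x-x')\otimes y+x'\otimes(y-y')$ to each term of $Q_\nu-Q_\nu^{(i)}$, as in [1]. With (4), this yields
$$
|d_{i\nu}|\le\frac1{\sqrt n}\sum_{t=1}^n\sum_{l\ge0}E_i\Big[\,|X_t-X_t^{(i)}|_\infty\Big(|Z_{t\nu}^{+l}|+|Z^{-l}_{t\nu}|^{(i)}\Big)\Big].\tag{6}
$$

**Step 2: the jumps.** Let $c_i=\sum_{t=1}^n\omega_{t-i}$, so that $c_i\le1$ and $\sum_ic_i=n$. By (5), (6) and Cauchy–Schwarz, $\|d_i\|_{q/2}\le C_q\sqrt{L/n}\;c_i$. Summing the $(q/2)$-th powers over $i$ gives
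$$
\|d^*\|_{q/2}\le C_q\sqrt L\;n^{2/q-1/2}\le C_q\sqrt L\,\rho^2.\tag{7}
$$

**Step 3: the conditional variance.** For $k,l\ge0$ and $1\le t\le n$, put
$$
w^k_t=\big(E_{t-k+1}|X_t-X_t^{(t-k)}|_\infty^4\big)^{1/4},\qquad
z^{\pm kl}_{t\nu}=\big(E_{t-k+1}|Z^{\pm l}_{t\nu}|^4\big)^{1/4}.
$$
Set both equal to zero for other $t$. Write $t=i+k$ in (6). The conditional Jensen, Minkowski and Cauchy–Schwarz inequalities, with the second identity in (4), give
$$
\big(E_{i+1}|d_{i\nu}|^2\big)^{1/2}\le\frac1{\sqrt n}\sum_{\pm}\sum_{k,l\ge0}w^k_{i+k}\,z^{\pm kl}_{i+k,\nu}.
$$
Take the Euclidean norm in $i$, and use Minkowski and Cauchy–Schwarz once more:
$$
V\le\sum_\pm\sum_{k,l\ge0}[w^k]\,[z^{\pm kl}].\tag{8}
$$

Now we use the direction of time. The variable $w_t^k$ is a function of $\varepsilon_{t-k+1},\dots,\varepsilon_t$ only, so $w^k$ is $(m+k)$-local. By Jensen's inequality, $\|w^k_t\|_q\le\omega_k$. A conditional expectation $E_i$ only integrates out some innovations, so $z^{\pm kl}$ is $(m+l)$-local. By Jensen's inequality, it inherits both bounds in (5).

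Lemma 3 therefore gives
$$
[w^k]\le2\omega_k+R_k,\qquad[z^{\pm kl}]\le12\omega_l+R^\pm_{kl},\qquad\|R_k\|_q\le u_k,\qquad\|R^\pm_{kl}\|_q\le u_l,
$$
where
$$
u_k=C_qL^{3/4}\omega_k\min\{1,(m+k)/n\}^\gamma,\qquad u:=\sum_ku_k=C_qL^{3/4}\rho .
$$
Insert these bounds in (8) and expand, using $\sum_k\omega_k=1$. We get $V\le48+Y_1+Y_2$, where $Y_1$ collects the terms with one factor $R$, and $Y_2$ those with two. Then $\|Y_1\|_q\le28u$ and $\|Y_2\|_{q/2}\le2u^2$. Since $Y_1\le1+Y_1^2$,
$$
\|(V-49)_+\|_{q/2}\le\|Y_1\|_q^2+\|Y_2\|_{q/2}\le C_qL^{3/2}\rho^2.\tag{9}
$$

**Step 4: conclusion.** Apply Lemma 2 with $r=q/2$ to the differences $d_{i\nu}/49$. By (7) and (9), $B\le C_q(L\rho)^2$. Hence
$$
P\big(|Q-EQ|_\infty>98\sqrt{nm}\;y\big)\le eNe^{-y^2/24}+C_q(L\rho)^qy^{-q/2}.
$$
Rescaling $y$ proves Theorem B. ∎

## 4. Proofs of Corollary C and Theorem A

*Proof of Corollary C.* If $\mathcal M=0$, the process vanishes, so assume $\mathcal M>0$. For $u>0$ we have $\sum_{k>u}\omega_k\le\sqrt{\mathcal M}\min(1,u^{-\alpha})$. Thus
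$$
\sum_{k\ge0}k^\beta\omega_k=\int_0^\infty\beta u^{\beta-1}\sum_{k>u}\omega_k\,du\le\frac{\alpha}{\alpha-\beta}\sqrt{\mathcal M}.
$$
Also $\Omega\le\sqrt{\mathcal M}$ and $\min\{1,(m+k)/n\}^\gamma\le(m/n)^\gamma+(k/n)^\beta$. It follows that
$$
\rho\le\frac\alpha{\alpha-\beta}\sqrt{\mathcal M}\,\big((m/n)^\gamma+n^{-\beta}\big).
$$
Theorem B with $y=\mathcal Mx\sqrt{n/m}$ now gives
$$
P\big(|Q-EQ|_\infty>n\mathcal Mx\big)\le C'x^{-q/2}L^q\,\Gamma_m+eNe^{-cnx^2/m}.\tag{10}
$$

*Autocovariances.* Take $I=\{h\}$, $m=1$ and $a_\nu(h)=1$, with $\nu$ ranging over the $N=p^2$ pairs of coordinates. Since $n-|h|\ge n/2$, we have $T_1\le2|Q-EQ|_\infty/n$. As $L\le3\ell$, (10) gives the first bound.

*Spectral densities.* Bernstein's inequality states that a trigonometric polynomial $g$ of degree at most $m_0$ satisfies $\sup|g'|\le m_0\sup|g|$. It extends to Hilbert-valued $g$ by pairing with unit vectors. Take a grid of $7m_0$ equally spaced frequencies. Every $\theta$ is within $\pi/(7m_0)<1/(2m_0)$ of the grid, so $\sup|g|$ is at most twice the maximum of $|g|$ on the grid.

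Let $\nu=(j,j',\theta)$ range over pairs of coordinates and grid frequencies, so that $N=7m_0p^2$. Take $I=\{-m_0,\dots,m_0\}$, so that $m\le3m_0$, and put
$$
a_\nu(h)=\frac{n\,K(h/m_0)\,e^{-\mathrm ih\theta}}{\pi(n-|h|)}\qquad(h\in I).
$$
Then $|a_\nu(h)|\le1$ and $Q_\nu=2n\widehat f_{\theta,jj'}$. Hence $T_2\le|Q-EQ|_\infty/n$. As $L\le C(\ell+\log m_0)$, (10) gives the second bound. ∎

*Proof of Theorem A.* Take $\beta=\min(\gamma,\alpha/2)$ in Corollary C. Then $\alpha/(\alpha-\beta)\le2$, so $C'\le C_q$.

If $\alpha>2\gamma=1/2-2/q$, then $\beta=\gamma$, and the second term of $\Gamma_m$ is at most the first. Otherwise the second term equals $m^{q/4}n^{-q/4-\alpha q/2}$. In both cases,
$$
\Gamma_1\le2D,\qquad m_0\Gamma_{m_0}\le2F .
$$
Since $(\ell+\log m_0)^q\le C_q\,m_0\ell^q$, this proves (A1) and (A3).

Finally, consider a two-coordinate process $(X_{tj},X_{tj'})_t$. Its coefficient $\omega_k$ is at most the sum of the two single-coordinate coefficients, so its value of $\mathcal M$ is at most $4\Phi$. Apply (A1) and (A3) to this process, with $p=2$ and with $x/4$ in place of $x$. Summing over the $p^2$ pairs $(j,j')$ gives (A2) and (A4). ∎
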